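\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\gam}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\seq}{\subseteq}

\DeclareMathOperator{\rk}{rk}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title[A sharp form of the Croot--Lev--Pach theorem]%
  {A sharp form of \\ the Croot--Lev--Pach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
The bound $|A|\le 4^{\gam n}$ of Croot, Lev, and Pach for a progression-free
set $A\seq\Z_4^n$ remains true if the trivial progressions are replaced with
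an arbitrary perfect matching between three translates of $A$, and in this
form the exponent $\gam\approx0.926$ is best possible. We determine the exact
exponent in a colored problem of this kind for every group $\Z_{2^k}^n$ with
$k\ge2$. As a consequence, progression-free subsets of $\Z_8^n$ have at most
$6.99^n$ elements.
\end{abstract}

\maketitle

\section{Background and Motivation}

A subset $A$ of an abelian group $G$ is \emph{progression-free} if $a+b=2c$
with $a,b,c\in A$ implies $a=b$; equivalently, if no three distinct elements
of $A$ form an arithmetic progression. Let $r_3(G)$ be the maximum size of
such a set. The study of this quantity began with Roth \cite{R}. It was
extended to the groups of odd order and large rank by Meshulam \cite{M}, and
to the groups of even order by Lev \cite{L} and Sanders \cite{S}. The first
exponential saving is due to Croot, Lev, and Pach \cite{CLP}, who proved that
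  $$ r_3(\Z_4^n)\le 4^{\gam n},\qquad \gam\approx 0.926. $$
In the opposite direction, Elsholtz and Pach \cite{EP} showed that
$r_3(\Z_4^n)\gg 3^n/\sqrt n$.

For an odd prime power $q$, the resulting method is well understood. By the
work of Ellenberg and Gijswijt \cite{EG} and of Blasiak et al.\ \cite{BCC},
one has $r_3(\Z_q^n)\le\theta_q^n$, where
  $$ \theta_q:=\min_{0<t<1}\, t^{-(q-1)/3}(1+t+\dots+t^{q-1}). $$
The same base governs the more general \emph{tricolored sum-free sets}, which
are systems of triples $(a_i,b_i,c_i)$ such that $a_i+b_j+c_k=0$ exactly when
$i=j=k$. In this generality $\theta_q$ is optimal, as shown by Kleinberg,
Sawin, and Speyer \cite{KSS}, with a step supplied by Norin \cite{N} and
Pebody \cite{P}.

For $q$ a power of $2$, doubling is not injective, and bounds for tricolored
sum-free sets are no longer bounds for $r_3(\Z_q^n)$. Hence, although
$4^\gam=\theta_4$, the theorem of \cite{CLP} is not a special case of the
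sharp result just described. This difficulty is discussed by Petrov and
Pohoata \cite{PP}, who obtained $r_3(\Z_8^n)\le 7.09^n$; for comparison,
$\theta_8\approx7.002$. Our aim is to give a colored strengthening of the
theorem of \cite{CLP} which is sharp, and to do so for all powers of $2$.

Call a system of triples $(a_i,b_i,c_i)\in G^3$, $1\le i\le N$,
\emph{separated} if
  $$ a_i+b_i=2c_i\ \text{ for all } i, \qquad
     a_i+b_j\ne 2c_k\ \text{ for all } k \text{ and all } i\ne j. $$
The elements $a_i$ are then distinct, as are the elements $b_i$. Separation
alone forces no saving, in view of the system of all triples $(a,-a,0)$. Write
$\bH$ for the Shannon entropy; all logarithms are natural. We call the system
\emph{balanced} if, for a uniformly random index $i$,
  $$ \bH(2c_i)\ge\max\{\bH(2a_i),\bH(2b_i)\}. $$
This holds automatically if $(a_i)$, $(b_i)$, and $(c_i)$ enumerate three
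translates of one set. In particular, if $A$ is progression-free, then the
triples $(a,a,a)$ with $a\in A$ form a balanced separated system.

For an integer $Q\ge1$ and a real $x\ge0$, let $H_Q(x)$ be the largest entropy
of a probability distribution on $\{0,\dots,Q-1\}$ with mean at most $x$. For
$q=4\ell$, define $\kappa_q$ by
\begin{equation}\label{e:kappa}
  \log\kappa_q:=\max_{\substack{x,y,z\ge0\\ x+2y+2\ell z\le 2\ell-1}}
     \Big( \min\big\{H_{2\ell}(x),\,\log2+H_\ell(y)\big\}+H_2(z) \Big).
\end{equation}
For $q=4$ the right-hand side is the maximum of $H_2(2\eps)+H_2(0.5-\eps)$
over $0<\eps<0.25$, attained at $\eps\approx0.198$. This is the expression
defining $\gam$ in \cite{CLP}; that is, $\kappa_4=4^\gam$.

\begin{theorem}\label{t:upper}
If $q\ge4$ is a power of $2$ and $n\ge1$, then every balanced separated system
in $\Z_q^n$ consists of at most $\kappa_q^n$ triples.
\end{theorem}

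\begin{theorem}\label{t:lower}
If $q\ge4$ is a fixed power of $2$ and $n\to\infty$, then $\Z_q^n$ contains a
balanced separated system of $\kappa_q^{n-o(n)}$ triples. For $q=4$ one can
require, moreover, that $(a_i)$, $(b_i)$, and $(c_i)$ enumerate three
translates of one set.
\end{theorem}

The two theorems are proved in Sections~\ref{s:upper} and~\ref{s:lower}. For
$q=4$ they contain the following statement, of which the theorem of \cite{CLP}
is the case $g=0$, $a_i=b_i=c_i$.

\begin{corollary}\label{c:four}
Suppose that $g\in\Z_4^n$, and that a set $A\seq\Z_4^n$ has three enumerations
$(a_i)$, $(b_i)$, $(c_i)$ such that $a_i+b_i=2c_i+g$ for all $i$, while
$a_i+b_j\ne2c_k+g$ whenever $i\ne j$. Then $|A|\le4^{\gam n}$. The constant
$\gam$ cannot be replaced with a smaller one.
\end{corollary}

We stress that we neither determine the growth rate of $r_3(\Z_4^n)$ itself,
nor lower the exponent $\gam$ for it. By Corollary~\ref{c:four}, an argument
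doing so would have to use more about the trivial progressions than the fact
that they form a perfect matching.

For $q\ge8$, on the other hand, Theorem~\ref{t:upper} gives an exponential
improvement for ordinary progression-free sets. By Gibbs' inequality,
\begin{equation}\label{e:gibbs}
  H_Q(x)\le\lam x+\log\sum_{j=0}^{Q-1}e^{-\lam j},\qquad \lam>0.
\end{equation}
Bound the minimum in \eqref{e:kappa} by the average, and apply \eqref{e:gibbs}
to the three entropies with $e^{-\lam}$ equal to $t$, $t^2$, and $t^\ell$,
respectively. This gives
  $$ \kappa_{4\ell}\le t^{1/2-\ell}\,(1+t^\ell)\,
          \frac{1-t^{2\ell}}{1-t^2}\,\sqrt{2+2t},\qquad 0<t<1. $$
The choices $t=0.7$ and $t=0.82$ yield $\kappa_8<6.99$ and
$\kappa_{16}<13.48$, where \cite{PP} gives the bases $7.09$ and $14.18$. Note
that $\kappa_8<\theta_8$, so that the equality $\kappa_4=\theta_4$ does not
persist. Splitting a group into cosets of a subgroup, we get the following.

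\begin{corollary}
Let $G$ be a finite abelian group, $q\ge4$ a power of $2$, and $n:=\rk_q(G)$
the number of invariant factors of $G$ divisible by $q$. Then
$r_3(G)\le(\kappa_q/q)^n|G|$. In particular, $r_3(\Z_8^n)\le6.99^n$ and
$r_3(\Z_{16}^n)\le13.48^n$.
\end{corollary}

The proof of Theorem~\ref{t:upper} uses the rank argument of \cite{CLP}, a
polynomial with large support as in \cite{EG}, and binomial coefficients in
place of monomials as in \cite{BCC}. Like \cite{PP}, it works with the cosets
of the subgroup $2\Z_q^n$, after a regularization. The gain over \cite{PP}
comes from discarding the monomials which involve few leading binary digits,
as these span a small space on each fiber of the doubling map.
Theorem~\ref{t:lower} rests on the hashing technique of Coppersmith and
Winograd \cite{CW}, in the form used in \cite{K,KSS}. Here we need many
matchings with disjoint sets of sums, rather than a single one, and we need to
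couple distributions which are not monotone.

\section{Proof of Theorem~\ref{t:upper}}\label{s:upper}

Throughout, $q=4\ell$ is a power of $2$. For an integer vector $\alpha$ with
non-negative coordinates, let $|\alpha|$ be the sum of the coordinates, and
let $m_Q(d)$ be the number of $\alpha\in\{0,\dots,Q-1\}^n$ with
$|\alpha|\le d$. The coordinates of a uniformly random such vector are
identically distributed with mean at most $d/n$, so the subadditivity of
entropy gives
\begin{equation}\label{e:count}
  m_Q(d)\le e^{nH_Q(d/n)},\qquad d\ge0.
\end{equation}

By Lucas' theorem, for $\alpha\in\{0,\dots,2\ell-1\}^n$ the product
$\binom y\alpha:=\prod_i\binom{y_i}{\alpha_i}$, taken modulo $2$, is a
well-defined function of $y\in\Z_{2\ell}^n$. These functions form a basis of
the space of all $\F_2$-valued functions on $\Z_{2\ell}^n$, since the matrix
of binomial coefficients is unitriangular. A function has \emph{degree} at
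most $d$ if it is a linear combination of those with $|\alpha|\le d$.

Every element of $\Z_q^n$ is uniquely of the form $w+2y$ with $w\in\{0,1\}^n$
and $y\in\Z_{2\ell}^n$. Let $\phi_{w,\alpha}\colon\Z_q^n\to\F_2$ be the
function equal to $\binom y\alpha$ at $w+2y$, and vanishing outside
$w+2\Z_q^n$. For $A\seq\Z_q^n$, denote by $h_A(d)$ the dimension of the span
of the restrictions to $A$ of all functions $\phi_{w,\alpha}$ with
$|\alpha|\le d$.

\begin{lemma}\label{l:rank}
Let $P\colon\Z_{2\ell}^n\to\F_2$ have degree at most $d$, and let
$A,B\seq\Z_q^n$. For $a\in A$ and $b\in B$, put $M(a,b):=P(c\bmod 2\ell)$ if
$a+b=2c$, and $M(a,b):=0$ if $a+b\notin2\Z_q^n$. Then the matrix $M$ has rank
at most $h_A(d/2)+h_B(d/2)$.
\end{lemma}

\begin{proof}
The entry $M(w+2y,w'+2z)$ vanishes unless $w=w'$, in which case it equals
$P(w+y+z)$. Hence, by Vandermonde's identity, there are coefficients
$C_{w,\alpha,\beta}\in\F_2$ such that
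  $$ M(a,b)=\sum_w\ \sum_{|\alpha|+|\beta|\le d}
           C_{w,\alpha,\beta}\,\phi_{w,\alpha}(a)\,\phi_{w,\beta}(b). $$
The terms with $|\alpha|\le d/2$ add up to a matrix whose columns span a space
of dimension at most $h_A(d/2)$. All other terms have $|\beta|\le d/2$, and
add up to a matrix whose rows span a space of dimension at most $h_B(d/2)$.
\end{proof}

\begin{proposition}\label{p:regular}
Consider a separated system of $N$ triples in $\Z_q^n$. Suppose that $2c_i$
takes $s$ values, each of them $N/s$ times, and that each of $2a_i$ and $2b_i$
takes at most $Ks$ values, where $K\ge1$. Then $N\le16K\kappa_q^n$.
\end{proposition}

\begin{proof}
Let $A$ and $B$ be the sets of all $a_i$ and of all $b_i$, and let
$S\seq\Z_{2\ell}^n$ be the set of residues of the $c_i$ modulo $2\ell$, so
that $|S|=s$. The fibers of the doubling map have size $2^n$, whence
$N\le2^nKs$. We can therefore define $k$ and $r$ to be the least non-negative
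integers with
\begin{equation}\label{e:kr}
  m_{2\ell}(k)>\frac s2\qquad\text{and}\qquad m_2(r)>\frac N{8Ks}.
\end{equation}

Put $d:=(2\ell-1)n-k$. The functions of degree at most $d$ form a subspace of
codimension $m_{2\ell}(k-1)\le s/2$, so those of them vanishing outside $S$
form a space of dimension at least $s/2$. A space of functions of dimension
$D$ restricts bijectively to some set of $D$ points. Consequently, there is a
function $P$ of degree at most $d$ which vanishes outside $S$ and is non-zero
at no fewer than $s/2$ points of $S$. As the system is separated, the
corresponding matrix $M(a_i,b_j)$ of Lemma~\ref{l:rank} is diagonal, and it
has at least $N/2$ non-zero entries. Interchanging $A$ and $B$ if necessary,
we conclude that
\begin{equation}\label{e:hA}
  h_A(d/2)\ge N/4.
\end{equation}

Write each exponent as $\alpha=\beta+\ell\eta$, with
$\beta\in\{0,\dots,\ell-1\}^n$ and $\eta\in\{0,1\}^n$. By Lucas' theorem,
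  $$ \binom y\alpha\equiv\binom y\beta\prod_{i\colon\eta_i=1}\binom{y_i}\ell
                                                              \pmod 2, $$
and the first factor depends only on $y\bmod\ell$. Both $w$ and $y\bmod\ell$
are constant as $w+2y$ runs over a fiber of the doubling map. On each such
fiber, therefore, all the functions $\phi_{w,\alpha}$ with $|\eta|<r$ together
span a space of dimension at most $m_2(r-1)\le N/(8Ks)$. Since $A$ meets at
most $Ks$ fibers, their restrictions to $A$ span a space of dimension at most
$N/8$. Comparing this with \eqref{e:hA}, we get
\begin{equation}\label{e:E}
  2^n|E|\ge N/8,\qquad\text{where}\quad
   E:=\{(\beta,\eta)\colon|\eta|\ge r,\ |\beta|+\ell|\eta|\le d/2\}.
\end{equation}

Choose $(\beta,\eta)\in E$ uniformly at random, and put $x:=k/n$,
$y:=\E\beta_1$, and $z:=\E\eta_1$. The set $E$ is invariant under simultaneous
permutations of the coordinates of $\beta$ and $\eta$. Hence $z\ge r/n$ and
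$y+\ell z\le d/(2n)$, the latter meaning that $x+2y+2\ell z\le2\ell-1$. From
\eqref{e:kr} and \eqref{e:count},
  $$ N<16K\,m_{2\ell}(k)\,m_2(r)\le16K\,e^{n(H_{2\ell}(x)+H_2(z))}, $$
while \eqref{e:E} and the subadditivity of entropy give
  $$ N\le8\,e^{n(\log2+H_\ell(y)+H_2(z))}. $$
The assertion now follows from \eqref{e:kappa}.
\end{proof}

Here and in the next section we use the standard estimate for multinomial
coefficients: a word of length $k$ over a fixed alphabet, whose letter
frequencies have entropy $h$, has $e^{kh+o(k)}$ distinct rearrangements.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Given a balanced separated system of $N$ triples, let $k$ be a large multiple
of $N$. Consider all words $(i_1,\dots,i_k)$ in which each of the indices
$1,\dots,N$ appears $k/N$ times. Concatenating the corresponding triples, we
get a separated system of $N^ke^{o(k)}$ triples in $\Z_q^{kn}$. The symmetric
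group acts transitively on these words, and so all values of
$(2c_{i_1},\dots,2c_{i_k})$ are taken equally often. The number of these
values is $e^{k\bH(2c_i)+o(k)}$, and similarly for the other two components.
As the original system is balanced, Proposition~\ref{p:regular} applies with
$K=e^{o(k)}$ and gives $N^k\le e^{o(k)}\kappa_q^{kn}$. It remains to take
$k$th roots and let $k\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{t:lower}}\label{s:lower}

We first find the distributions that are extremal in \eqref{e:kappa}, then
realize them on one probability space, and finally turn them into a separated
system.

For $Q$ a power of $2$ and $\lam>0$, let $\Gamma(Q,\lam)$ be the distribution
on $\{0,\dots,Q-1\}$ giving $j$ a mass proportional to $e^{-\lam j}$. Its
entropy equals the right-hand side of \eqref{e:gibbs}, evaluated at its mean.
Write this entropy as $\log Q-\delta_Q(\lam)$, the mean as
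$(Q-1)/2-\Delta_Q(\lam)$, and the variance as $v_Q(\lam)$. The functions
$\delta_Q$ and $\Delta_Q$ vanish at $0$, and satisfy $\delta_Q'=\lam v_Q$ and
$\Delta_Q'=v_Q$. The binary digits of a variable with distribution
$\Gamma(Q,\lam)$ are independent, the digit of weight $2^j$ having
distribution $\Gamma(2,2^j\lam)$. It follows that
\begin{equation}\label{e:var}
  \frac{Q^2-1}{12\cosh^2(Q\lam/4)}\le v_Q(\lam)\le\frac{Q^2-1}{12}.
\end{equation}

\begin{lemma}\label{l:param}
If $\ell\ge2$, then there are real numbers $\sigma,\nu,\tau$ with
  $$ 0.7\le\tau\le0.92,\qquad \tau\sqrt{1-\ell^{-2}}\le\sigma<\nu<\tau,\qquad
                               \frac2\nu=\frac1\sigma+\frac1\tau, $$
and with $\tau\ge0.75$ if $\ell\ge4$, such that random variables
$W\sim\Gamma(2\ell,\sigma/\ell)$, $X'\sim\Gamma(\ell,2\tau/\ell)$, and
$X''\sim\Gamma(2,\nu)$ satisfy
\begin{gather}
  \bH(W)=\log2+\bH(X'),\label{e:ent}\\
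  \E W+2\,\E X'+2\ell\,\E X''=2\ell-1.\label{e:mean}
\end{gather}
\end{lemma}

\begin{proof}
For $\tau\in[0.7,0.92]$, equation \eqref{e:ent} reads
$\delta_{2\ell}(\sigma/\ell)=\delta_\ell(2\tau/\ell)$, and determines $\sigma$
as a continuous function of $\tau$. Since
$\delta_{2\ell}(\lam)=\delta_2(\lam)+\delta_\ell(2\lam)$, we have
$\sigma<\tau$. By \eqref{e:var} and $\cosh^2(0.46)<4/3$,
  $$ \frac{\sigma^2}{8\ell^2}\ge\delta_2(\sigma/\ell)
       =\delta_\ell(2\tau/\ell)-\delta_\ell(2\sigma/\ell)
       \ge\frac{2(\tau^2-\sigma^2)}{\ell^2}\cdot\frac{\ell^2-1}{16}, $$
which gives $\sigma\ge\tau\sqrt{1-\ell^{-2}}$, and hence
$\tau-\sigma\le0.54\,\tau/\ell^2$. Let $\nu$ be the harmonic mean of $\sigma$
and $\tau$.

Equation \eqref{e:mean} is equivalent to $\Phi=1-1/(2\ell)$, where
\begin{align*}
  \Phi&:=\frac1\ell\,\Delta_{2\ell}(\sigma/\ell)
            +\frac2\ell\,\Delta_\ell(2\tau/\ell)+2\Delta_2(\nu)\\
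      &\phantom{:}=L(\sigma)+L(\tau)+\tanh\frac\nu2
          -\frac1{2\ell}\,L\Big(\frac\sigma{2\ell}\Big)
          -\frac1\ell\,L\Big(\frac\tau\ell\Big)
\end{align*}
and $L(x):=\coth x-1/x$. From \eqref{e:var} we get
  $$ \Phi\le\tau\Big(\frac76-\frac5{12\ell^2}\Big). $$
Thus $\Phi<1-1/(2\ell)$ for $\tau=0.7$, and indeed for all $\tau\le0.75$ if
$\ell\ge4$. For $\tau=0.92$, using $L(0+)=0$ and $0\le L'\le1/3$, we obtain
  $$ \Phi\ge2L(\tau)+\tanh\frac\tau2-\frac56\,(\tau-\sigma)
       -\frac{5\tau}{12\ell^2}>1.01-\frac{0.8}{\ell^2}>1-\frac1{2\ell}. $$
The lemma follows by continuity.
\end{proof}

We need the following theorem of Pebody \cite{P}: \emph{if $Q\ge1$, and three
probability distributions on $\{0,\dots,Q-1\}$ have non-increasing mass
functions and means adding up to $Q-1$, then they are the distributions of
three random variables whose sum is identically $Q-1$.}

\begin{lemma}\label{l:couple}
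In the setting of Lemma~\ref{l:param}, take $X'$ and $X''$ independent. There
are random variables $X$ and $Y$, each distributed as $X'+\ell X''$, such that
$2\ell-1-X-Y$ is distributed as $W$.
\end{lemma}

\begin{proof}
Write $W=W'+\ell W''$ with independent $W'\sim\Gamma(\ell,\sigma/\ell)$ and
$W''\sim\Gamma(2,\sigma)$. Let $\pi_1$ and $\pi_2$ be the distributions of
$X'$ and $W'$, let $x$ and $y$ be their means, and put
  $$ p:=\E X''=\frac1{1+e^\nu},\qquad r:=\E W''=\frac1{1+e^\sigma},
                                                     \qquad w:=1-2p-r. $$
Then $p,r>0.284$ and $w<0.148$, and \eqref{e:mean} becomes
\begin{equation}\label{e:low}
  2x+y=\ell-1+w\ell.
\end{equation}
We have to construct a random triple with sum $2\ell-1$ and with the three
prescribed marginals.

Suppose first that $\ell=2$, so that $x=1/(1+e^\tau)$ and
$y=1/(1+e^{\sigma/2})$. We have $w\ge0$. This is clear if $\sigma\ge\log2$;
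otherwise $\tau<0.81$, whence $x>0.3$ and $y>0.4$, and we can use
\eqref{e:low}. Put $\beta:=((1-r)y-w)/(2p)$. From $r<1/2$ and $y>0.38$ we get
$\beta>0$, and from $1-r=2p+w$ we get $\beta\le y<1-x$. With probability $w$,
take the triple $(1,1,1)$. With probabilities $p$, $p$, and $r$, start from
$(2,0,0)$, $(0,2,0)$, and $(0,0,2)$, and add $1$ to one coordinate, chosen
with the probabilities
  $$ (x,\,1-x-\beta,\,\beta),\qquad(1-x-\beta,\,x,\,\beta),\qquad
                        \big(\tfrac{1-y}2,\,\tfrac{1-y}2,\,y\big), $$
respectively. The third coordinate is then distributed as $W$. The first two
are identically distributed, take the values $2$ and $3$ with the required
probabilities, and have the required mean by \eqref{e:mean}. Hence they are
distributed as $X'+2X''$.

Now let $\ell\ge4$. Then $\sigma>\log2$, so that $p,r<1/3$ and $w>0$. Put
  $$ k_1:=y+p\ell,\qquad k_2:=2\ell-1-2k_1. $$
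By \eqref{e:var} we have $0\le(\ell-1)/2-y\le0.077\ell$, and therefore
  $$ 1<0.7\ell-0.5\le k_1\le\ell-1,\qquad 1<(w+r)\ell\le k_2\le\ell-1. $$
For real $k\in[1,\ell-1]$, let $J$ be the random variable with mean $k$ taking
only the values $\lfloor k\rfloor$ and $\lceil k\rceil$, and let $U_k$ be the
distribution of a uniformly random element of $\{\ell-J,\dots,\ell-1\}$. Its
mean is $\ell-(k+1)/2$. Its mass function vanishes at $0$, is non-decreasing
on $\{0,\dots,\ell-1\}$, and has largest value $\E(1/J)\le9/(8k)$. We have
  $$ k_1\pi_1(\ell-1)\ge(0.7\ell-0.5)\,\frac{e^{1.84/\ell}-1}{e^{1.84}-1}
        >0.24>\frac98\cdot\frac w{w+p+r}=\frac98\cdot\frac w{1-p}, $$
where we used $(0.7-0.5/\ell)(1+0.92/\ell)\ge0.7$, and also
  $$ (1-r)\,\pi_2(\ell-1)\ge\frac23\cdot\frac{0.92}{(e^{0.92}-1)\ell}
        >\frac{0.4}\ell>\frac98\cdot\frac w{(w+r)\ell}\ge\frac{9w}{8k_2}. $$
Since $\pi_1$ and $\pi_2$ are decreasing, it follows that
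\begin{equation}\label{e:split}
  (1-p)\pi_1=wU_{k_1}+(p+r)\rho_1,\qquad(1-r)\pi_2=wU_{k_2}+2p\rho_2,
\end{equation}
where $\rho_1$ and $\rho_2$ are probability distributions on
$\{0,\dots,\ell-1\}$ with non-increasing mass functions.

By \eqref{e:low}, the means of $U_{k_1}$ and $U_{k_2}$ are $x+(p+r)\ell/2$ and
$y+p\ell$. Those of $\rho_1$ and $\rho_2$ are therefore $x-w\ell/2$ and
$y-w\ell/2$. In view of \eqref{e:low} and Pebody's theorem, each of
  $$ (\pi_1,\rho_1,\rho_2),\qquad(\rho_1,\pi_1,\rho_2),\qquad
                                                  (\rho_1,\rho_1,\pi_2) $$
is the list of marginals of a random triple with sum $\ell-1$. Add $\ell$ to
the first, the second, and the third coordinate of these triples,
respectively. Next, the reflection $j\mapsto\ell-1-j$ turns
$U_{k_1},U_{k_1},U_{k_2}$ into non-increasing distributions on
$\{0,\dots,\ell-2\}$ whose means add up to $(2k_1+k_2-3)/2=\ell-2$. Applying
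Pebody's theorem and reflecting back, we get a fourth random triple, with
marginals $U_{k_1},U_{k_1},U_{k_2}$ and sum $2\ell-1$. By \eqref{e:split}, the
mixture of the four triples with weights $p,p,r,w$ is as required.
\end{proof}

\begin{proposition}\label{p:hash}
Let $X$ and $Y$ be identically distributed non-negative integer random
variables with $Z:=X+Y\le2\ell-1$, and let $X':=X\bmod\ell$. If
  $$ \bH(X')<\bH(X)<\bH(Z)\le\log2+\bH(X'), $$
then $\Z_{4\ell}^n$ contains a balanced separated system of
$e^{n(\bH(Z)+\bH(X)-\bH(X'))+o(n)}$ triples.
\end{proposition}

\begin{proof}
Choose $x^0,y^0\in\Z^n$ so that the pairs $(x^0_i,y^0_i)$ lie in the support
of $(X,Y)$, with frequencies tending to the distribution of $(X,Y)$ as
$n\to\infty$. Let $\cX$, $\cY$, and $\cZ$ be the sets of all rearrangements of
$x^0$, $y^0$, and $x^0+y^0$. If $x\in\cX$, $y\in\cY$, and $z\in\cZ$, then
\begin{equation}\label{e:nocarry}
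  x+y\equiv z\pmod{2\ell}\quad\text{implies}\quad x+y=z,
\end{equation}
since $x+y\ge z$ coordinatewise and $|x|+|y|=|z|$.

Let $\cP$ be the set of all $(x,y)\in\cX\times\cY$ with $x+y\in\cZ$. By
symmetry, at most $D:=|\cP|/\min\{|\cX|,|\cY|\}$ of these pairs have a given
first component, at most $D$ have a given second component, and exactly
$D':=|\cP|/|\cZ|$ have a given sum in $\cZ$. Put
  $$ k:=\lfloor D/D'\rfloor=e^{n(\bH(Z)-\bH(X))+o(n)}, $$
and fix a prime $M\in[6D,12D]$; thus $M=e^{O(n)}$, and $M>2\ell$ for large
$n$. By Behrend's theorem \cite{B}, there is a progression-free set
$\Lambda\seq\Z_M$ with $|\Lambda|=Me^{-o(n)}$.

Choose a homomorphism $h\colon\Z^n\to\Z_M$ and elements $\xi,\zeta\in\Z_M$
uniformly and independently. Define the \emph{level} of $(x,y)\in\cP$ to be
$h(x+y)+\xi$, and its \emph{class} to be $h(x-y)+\zeta$. Call the pair
\emph{good} if
\begin{itemize}
\item[(a)] its level is in $\Lambda$, and its class is in $\{1,\dots,k\}$;
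\item[(b)] no other pair in $\cP$ with the same first component, or with the
  same second component, has the same level;
\item[(c)] no other pair in $\cP$ with the same sum has its class in
  $\{1,\dots,k\}$.
\end{itemize}
Condition (a) holds with probability $k|\Lambda|/M^2$. Given the level and the
class of the pair, $h$ is still uniformly distributed. Hence, given (a), the
probability that (b) or (c) fails is at most $(2D+D'k)/M\le1/2$. As
$|\cP|k=|\cZ|D'k\ge|\cZ|M/24$, we can fix $h,\xi,\zeta$ so that the number $T$
of good pairs is at least $|\cZ||\Lambda|/(48M)$. Good pairs have distinct
sums by (c), and so $T=e^{n\bH(Z)+o(n)}$.

We claim that if $(x,y)$ and $(x',y')$ are good pairs of the same class, and
$x+y'$ is congruent modulo $2\ell$ to the sum of a good pair, then
$(x,y)=(x',y')$. Indeed, by \eqref{e:nocarry} the pair $(x,y')$ lies in $\cP$
and has its level in $\Lambda$. The equality of the classes gives
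  $$ 2h(x+y')=h(x+y)+h(x'+y'). $$
As $\Lambda$ is progression-free and $M$ is odd, the pairs $(x,y)$, $(x,y')$,
and $(x',y')$ have the same level, and the claim follows from (b).

Put $f:=2\lfloor T/(4k)\rfloor=e^{n\bH(X)+o(n)}$. Cut the good pairs of each
class into \emph{blocks} of size $f$, discarding fewer than $kf\le T/2$ pairs
in total. If $m$ is the number of blocks, then $s:=mf=e^{n\bH(Z)+o(n)}$ pairs
remain. Let $R=e^{n\bH(X')+o(n)}$ be the larger of the sizes of the images of
$\cX$ and $\cY$ modulo $\ell$. In view of $\bH(Z)\le\log2+\bH(X')$, we have
  $$ j:=\big\lfloor\min\{f/R,\,2^n/m\}\big\rfloor
                                     =e^{n(\bH(X)-\bH(X'))+o(n)}. $$
Give each block $j$ \emph{labels} $w\in\{0,1\}^n$, using no label twice. For
each block, each of its labels $w$, and each of its pairs $(x,y)$, form the
triple
  $$ (a,b,c):=(w+2x,\ -w+2y,\ x+y) $$
of elements of $\Z_{4\ell}^n$. This gives $sj$ triples, all satisfying
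$a+b=2c$.

If $(w+2x)+(-w'+2y')=2c$ for one of the elements $c$, then $w=w'$ by parity.
Thus $(x,y)$ and $(x',y')$ lie in one block, and they coincide by the claim.
The system is therefore separated. Finally, $2c$ is uniformly distributed on
$s$ values, while each of $2a=2w+4x$ and $2b=-2w+4y$ takes at most $mjR\le s$
values; hence the system is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Suppose first that $\ell\ge2$, and take $X$ and $Y$ from Lemma~\ref{l:couple}.
We have $\bH(Z)=\bH(W)$ and $\bH(X)=\bH(X')+\bH(X'')$. In view of
\eqref{e:ent}, Proposition~\ref{p:hash} applies, and it suffices to show that
$\log\kappa_q\le\bH(W)+\bH(X'')$. To this end, bound the minimum in
\eqref{e:kappa} by the average of its two terms with the weights
$\nu/(2\sigma)$ and $\nu/(2\tau)$, which add up to $1$. Then apply
\eqref{e:gibbs} to the three entropies with $\lam$ equal to $\sigma/\ell$,
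$2\tau/\ell$, and $\nu$. By \eqref{e:ent}, the quantity maximized in
\eqref{e:kappa} does not exceed
  $$ \bH(W)+\bH(X'')+\frac\nu{2\ell}\,
        \big((x-\E W)+2(y-\E X')+2\ell(z-\E X'')\big), $$
and the last summand is non-positive by \eqref{e:mean}.

Now let $\ell=1$, and let $\eps\approx0.198$ be the point where
$H_2(2\eps)+H_2(0.5-\eps)$ is largest. Let $(X,Y)$ equal $(0,0)$ with
probability $2\eps$, and each of $(1,0)$ and $(0,1)$ with probability
$0.5-\eps$. Since $0<0.5-\eps<2\eps<0.5$, Proposition~\ref{p:hash} gives a
balanced separated system $(a_i,b_i,c_i)$ of $N=4^{\gam n+o(n)}$ triples.

It remains to pass to translates of one set. In the proof of
Proposition~\ref{p:hash} we now have $R=1$ and $mf=s\le2^n$, so that $j=f$ and
exactly $s$ labels are used. We can therefore take the set of labels to be the
set $S\seq\{0,1\}^n$ of the sums of the $s$ remaining pairs. Each element of
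$S$ then equals $c_i$ for exactly $f$ indices $i$. Recalling that $f$ is even,
put $t_i:=0$ for half of these indices and $t_i:=1$ for the other half. In
$\Z_4^{n+1}$, let $g:=(0,\dots,0,1)$ and
  $$ A:=\{(a_i,0)\colon1\le i\le N\}\cup\{(b_i,1+2t_i)\colon1\le i\le N\}. $$
Modulo $2$, the set $A$ covers $S\times\{0,1\}$, each element exactly $f$
times. By the parity of the last coordinate and by separation, elements
$a,b\in A$ satisfy $a+b=2c+g$ with some $c\in A$ if and only if they are
$(a_i,0)$ and $(b_i,1+2t_i)$, in either order, for one index $i$. In this case
$a+b-g=2(c_i,t_i)$. Thus, every residue class in $S\times\{0,1\}$ corresponds
to exactly $f$ of the $2N$ ordered pairs $(a,b)$ so obtained. Assign to these
pairs, bijectively, the $f$ elements $c\in A$ of that class. The resulting
$2N$ triples $(a,b-g,c)$ form a separated system, and their components
enumerate $A$, $A-g$, and $A$.
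\end{proof}

\end{document}
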